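\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\operatorname{kk}}
\newcommand{\kf}{\operatorname{kk}^{\mathrm{fil}}}
\newcommand{\KK}{\mathfrak{KK}}
\newcommand{\KF}{\mathfrak{KK}^{\mathrm{fil}}}
\newcommand{\kh}{\operatorname{KH}}
\newcommand{\en}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coli}{\operatorname{colim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fz}{\mathfrak{z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
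\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[The algebraic Green-Julg theorem]{The algebraic Green-Julg theorem over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Green-Julg theorem in algebraic $kk$-theory for every finite group $G$ and every commutative ground ring $\ell$, with no assumption on the order of $G$. It identifies $\kk^G(\ell,B)$ with the homotopy $K$-theory of an explicit crossed product. The bivariant statement uses filtered algebras, and some such enlargement is necessary: we show that the trivial action functor $\KK\to\KK^G$ has a right adjoint if and only if $|G|$ is invertible in $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a commutative ring with unit. Corti\~nas and Thom \cite{CT} constructed a triangulated category $\KK$ of $\ell$-algebras whose morphism groups $\kk(A,B)$ extend Weibel's homotopy $K$-theory \cite{W}, in the sense that $\kk(\ell,B)\simeq\kh_0(B)$. Ellis \cite{E} constructed its equivariant version $\KK^G$ and proved an algebraic {\sc Green-Julg Theorem} \cite[Theorem 5.2.1]{E}. It says that if $G$ is finite of order $n$ and $1/n\in\ell$, then
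\begin{equation}\label{old}
\kk^G(A^\tau,B)\simeq \kk(A,B\rtimes G),\qquad \kk^G(\ell,B)\simeq\kh_0(B\rtimes G).
\end{equation}
Here $B$ is a $G$-algebra and $A^\tau$ is an algebra $A$ with the trivial action. There are variants for algebraic quantum groups \cite{Eq} and for hermitian $kk$-theory \cite{AC}. In \cite{ER} the theorem is applied, for finite subgroups of invertible order, to the $\kh$-assembly map. As far as we know, no formula for $\kk^G(\ell,-)$ has been available when $n$ is not invertible. This excludes $\ell=\Z$ and all of modular representation theory.

In this paper we remove the hypothesis on $n$. Put
$$
P=\ell[X_g:g\in G],\qquad h(X_g)=X_{hg},\qquad z=\sum_{g\in G}X_g,\qquad S=P/(z-1).
$$
Thus $S$ is the algebra of polynomial functions on the simplex with vertex set $G$, and $P$ is the Rees algebra of its filtration by degree. We call a nonnegatively graded $\ell[z]$-algebra a {\sf filtered algebra}, and we write $\kf$ for the $kk$-theory of such algebras. Our main theorem is the right hand column of the following dictionary.

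{\footnotesize
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|ccc|}
\hline
$1/n\in\ell$ & & $\ell$ arbitrary\\
\hline
the idempotent $\frac1n\sum_g g\in \ell G$ & $\leftrightarrow$ & the idempotent $\sum_g X_1\rtimes g\in S\rtimes G$\\
$\kk^G(A^\tau,B)\simeq\kk(A,B\rtimes G)$ & $\leftrightarrow$ & $\kk^G(A^\tau,B)\simeq\kf(zA[z],(P\otimes B)\rtimes G)$\\
$\kk^G_*(\ell,B)\simeq\kh_*(B\rtimes G)$ & $\leftrightarrow$ & $\kk_*^G(\ell,B)\simeq\kh_*((S\otimes B)\rtimes G)$\\
\hline
\end{tabular}
\end{center}
}

\noindent It holds for all $A$ and $B$, and it reduces to the left hand column when $1/n\in\ell$.

Section \ref{sakk} fixes the framework and relates $\kf$ to $\kh$. In Section \ref{smor} we attach classes in $\kk^G$ to equivariant bimodules. In Section \ref{sbott} we compactify $\spec S$ and construct a Bott element and a Dirac element whose product is the identity of $\ell$.

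The main theorem is proved in Section \ref{sgj} (Theorem \ref{main} and Corollary \ref{ckh}). For a regular noetherian $G$-algebra $B$ it gives
$$
\kk^G_*(\ell,B)\simeq K'_*(B\rtimes G),
$$
where $K'$ is the $K$-theory of all finitely generated modules.

In Section \ref{sno} we show that the bivariant theorem cannot be stated as an adjunction between $\KK$ and $\KK^G$. By Theorem \ref{noadj},
$$
\tau:\KK\to\KK^G\text{ has a right adjoint}\iff 1/n\in\ell,
$$
and each of the natural isomorphisms \eqref{old} forces $1/n\in \ell$. In Section \ref{sp} we measure the failure of \eqref{old} in characteristic $p$. There the kernel and cokernel of the comparison map are killed by the order of a Sylow $p$-subgroup, and this bound is optimal.

Several ideas come from earlier work. The algebra $S$ has been studied in modular invariant theory by Fleischmann and Woodcock \cite{FW}. Pairing a Koszul class with the Euler characteristic of a projective space is Atiyah's method for equivariant Bott periodicity \cite{At}. We carry it into $\kk^G$ by means of Jouanolou's affine replacement \cite{J}.

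\section{Algebraic kk-theory}\label{sakk}

Throughout, $G$ is a finite group of order $n$, algebras need not be unital, and $\otimes=\otimes_\ell$. For a ring $L$ we put $LA=L\otimes_\Z A$. We use the rings $M_r$, $M_\infty$, $\Omega=(t^2-t)\Z[t]$ and Karoubi's suspension $\Sigma$. A homomorphism and its class in a $kk$-group are denoted by the same letter. The homomorphism is an {\sf equivalence} if its class is invertible.

\subsection{The categories $\KK$, $\KK^G$ and $\KF$}
A filtered algebra is a graded $\ell[z]$-algebra $E=\bigoplus_{i\geq0}E_i$, where $z$ has degree $1$. Its homomorphisms are $\ell[z]$-linear and preserve degrees. An extension of algebras, $G$-algebras or filtered algebras is {\sf weakly split} if it has a section which is, respectively, $\ell$-linear, $\ell$-linear and equivariant, or $\ell[z]$-linear and homogeneous.

The category $\KK$ receives the universal homology theory of algebras, with values in a triangulated category, which is polynomially homotopy invariant, $M_\infty$-stable and excisive for weakly split extensions \cite[Theorem 6.6.2]{CT}. One has $\kk_*(\ell,A)=\kh_*(A)$ \cite[Theorem 8.2.1]{CT}.

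We define $\KF$ by the construction of \cite[\S6]{CT} over the ground ring $\ell[z]$, keeping track of the grading. That construction and the proof of its universal property use tensor algebras, kernels, fibre products, tensor products with rings, and the maps that chosen sections induce between them. All of these are graded when the data are graded. This is how graded algebras are treated in \cite[\S2]{E}, and the degree of $z$ plays no role in it. Thus $\KF$ is triangulated and has the same universal property for filtered algebras.

The category $\KK^G$ has the corresponding universal property for $G$-algebras, with $G$-stability in place of $M_\infty$-stability \cite[\S3.1 and Theorem 4.1.1]{E}. For a finite $G$-set $X$, let $M_X$ be the ring of $X\times X$ matrices with $g(e_{s,t})=e_{gs,gt}$. Put $G_+=G\sqcup\{*\}$. By $G$-stability the corner inclusions $M_GB\to M_{G_+}B\leftarrow B$ are equivalences, so they define a natural isomorphism
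$$
\st_B\in\kk^G(M_GB,B).
$$
From \cite[\S5]{E} we take the equivariant homomorphism $r_B$ and the algebra isomorphism $\Theta$ given by
\begin{align}
r_B&:(B\rtimes G)^\tau\to M_GB, & b\rtimes g&\mapsto\sum_{s\in G} e_{s,sg}\otimes s(b),\label{reg}\\
\Theta&:(M_XB)\rtimes G\to M_X(B\rtimes G), & (e_{s,t}\otimes b)\rtimes h&\mapsto e_{s,h^{-1}t}\otimes(b\rtimes h).\label{theta}
\end{align}
Taking $X=G_+$, we see that $\Theta$ identifies $\st_B\rtimes G$ with the inverse of a corner inclusion.

A functor between our categories of algebras {\sf descends} to the $kk$-categories if it preserves weakly split extensions, commutes with $A\mapsto LA$, and is $G$-stable when its domain is the category of $G$-algebras. The last condition is clear for $D\otimes-$. It holds for crossed products, filtered or not, by the isomorphism of \cite[Proposition 5.1.1]{E}, of which $\Theta$ is a special case.

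\subsection{Representatives and naturality}
Let $T(A)$ be the tensor algebra of $A$ and let $J(A)=\ker(T(A)\to A)$. The linear map $a\mapsto ta$ induces a natural equivalence $\rho_A:J(A)\to\Omega A$, and by iteration an equivalence $\rho^k_A:J^k(A)\to\Omega^kA$.

By construction, a morphism $\alpha:A\to B$ of $\KK$ or $\KF$ is represented by a homomorphism $f:J^k(A)\to NB$. Here $N$ is a ring with a homomorphism $i:\Omega^k\to N$ such that $i\otimes B'$ is an equivalence for every $B'$, and
\begin{equation}\label{rep}
f=\pm(i\otimes B)\circ\Omega^k(\alpha)\circ\rho^k_A;
\end{equation}
see \cite[\S6]{CT}. The same holds in $\KK^G$ with $A$, $B$, $\alpha$ replaced by $M_GA$, $M_GB$, $\st_B^{-1}\,\alpha\,\st_A$; see the proof of \cite[Theorem 4.1.1]{E}. The next lemma is a formal consequence; compare \cite{ER2}.

\begin{lem}\label{nat}
Let $\mathfrak K$ be $\KK$, $\KK^G$ or $\KF$. A transformation between additive functors on $\mathfrak K$ which is natural for homomorphisms is natural for all morphisms.
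\end{lem}

\begin{proof}
Call a morphism a zig-zag if, up to sign, it is a composite of homomorphisms and inverses of equivalences. We show that every morphism $\alpha$ is a zig-zag. By \eqref{rep}, $\Omega^k\alpha$ is one for some $k$.

For a ring homomorphism $L\to L'$, the transformation $LA\to L'A$ is natural for zig-zags and commutes with $\Omega$. As $\Omega$ is faithful, it is natural on $\mathfrak K$. Now let $L$ be the mapping path ring of the projection of Karoubi's cone onto $\Sigma$. The ring homomorphisms $\Omega\Sigma\to L\leftarrow M_\infty\leftarrow\Z$ become equivalences on tensoring with any algebra \cite[\S6.4]{CT}. So $\alpha$ is conjugate by zig-zags to the zig-zag $\Sigma^k\Omega^k\alpha$.
\end{proof}

We use this lemma without further mention. Applied twice, it shows that a functor of two variables which descends in each variable, such as $\otimes$, descends to a bifunctor.

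We also need the formula
\begin{equation}\label{khcol}
\kh_0(A)=\coli_m K_0((\Sigma\Omega)^mA)
\end{equation}
of \cite[\S8.1]{CT}. The transition maps are the product with the element $\omega\in K_0(\Sigma\Omega)=K_{-1}(\Omega)$ given by the boundary of $1$ in the loop extension. Being a difference of two idempotents, $\omega$ acts on every split exact, matrix stable functor, compatibly with natural transformations. In each of our $kk$-categories, $\omega\otimes A:A\to\Sigma\Omega A$ is an isomorphism.

\subsection{Nilpotence and conjugation}

\begin{lem}\label{nil}
Let $A\subset B$ be an inclusion of algebras, $G$-algebras or filtered algebras with $B^2\subset A$. Then it is an equivalence.
\end{lem}

\begin{proof}
Let $y\in J(B)$, and let $b_k\in B^k$ be the image in $B$ of its component of tensor length $k$. Then $\sum b_k=0$, so $\rho_B(y)=\sum_{k\ge2}(t^k-t)b_k\in\Omega A$. We obtain homomorphisms $J(A)\to J(B)\to\Omega A\to\Omega B$ whose double composites are the equivalences $\rho_A$ and $\rho_B$. Hence all three are equivalences.
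\end{proof}

\begin{lem}\label{rot}
Let $A\subset B$ be subalgebras of a unital algebra $U$. Let $v_s,w_s\in U$, for $s\in G$, satisfy $\sum_s w_sv_s=1$, and suppose that $B$ contains $v_sA$, $Aw_{s'}$ and $v_sAw_{s'}$ for all $s,s'$. Then the homomorphisms $A\to M_{G_+}B$ given by
$$
a\mapsto\sum_{s,s'\in G}e_{s,s'}\otimes v_saw_{s'}\qquad\text{and}\qquad a\mapsto e_{*,*}\otimes a
$$
are homotopic. For $G$-algebras, the homotopy is equivariant if $g(v_s)=v_{gs}$ and $g(w_s)=w_{gs}$. For graded $\ell[z]$-algebras, it is homogeneous and $\ell[z]$-linear if the $v_s$ and $w_s$ have degree $0$.
\end{lem}

\begin{proof}
A column $v'$ and a row $w'$ indexed by $G_+$ with $w'v'=1$ define a homomorphism $a\mapsto v'aw'$. Writing the coordinate $*$ last, use in turn the pairs
$$
\big((v,0),(w,t)\big),\qquad\big(((1-t)v,t),(w,1)\big),\qquad\big((0,1),((1-t)w,1)\big).\qedhere
$$
\end{proof}

\subsection{Filtered algebras and homotopy $K$-theory}
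For a filtered algebra $E$ put
$$
\overline E=E/(z-1)E=\coli(E_0\xrightarrow{z}E_1\xrightarrow{z}\cdots).
$$
The functor $E\mapsto\overline E$ is left adjoint to $D\mapsto D[z]$. Both functors descend, together with the unit and counit. Hence
\begin{equation}\label{bar}
\kf(E,D[z])\simeq\kk(\overline E,D).
\end{equation}
In particular $\KK$ is a full subcategory of $\KF$.

\begin{prop}\label{filkh}
For every filtered algebra $E$, setting $z=1$ gives an isomorphism
$$
\Phi:\kf(z\ell[z],E)\to\kk(\ell,\overline E)=\kh_0(\overline E).
$$
\end{prop}

\begin{proof}
Let $e\in M_r\overline E$ be an idempotent. For large $c$ it lifts to an element $b\in M_rE_c$ with $b^2=z^cb$. Then $z^c\mapsto b$ defines a homomorphism $z^c\ell[z]\to M_rE$, and any two choices agree on $z^{c'}\ell[z]$ for large $c'$. By Lemma \ref{nil} the inclusion $z^c\ell[z]\subset z\ell[z]$ is an equivalence. So we get a well defined element $s(e)\in\kf(z\ell[z],E)$, and $\Phi s(e)=[e]$.

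This element is natural in $E$ and additive for block sums. By Whitehead's lemma, conjugate idempotents are stably connected by an idempotent over $\overline E[t]=\overline{E[t]}$, so they have the same image under $s$. Passing to unitalizations and using split exactness, we obtain a natural homomorphism $s:K_0(\overline E)\to\kf(z\ell[z],E)$. It commutes with $\omega$, which acts invertibly on the target. By \eqref{khcol} it extends to a natural homomorphism on $\kh_0(\overline E)$, and $\Phi s=\id$.

Finally, $s$ sends $[1]\in\kh_0(\ell)$ to the identity of $z\ell[z]$. So for $x\in\kf(z\ell[z],E)$ we have $s\Phi(x)=s(x_*[1])=x\circ s[1]=x$.
\end{proof}

\section{Equivariant Morita invariance}\label{smor}

When $n$ is not invertible, sections cannot be averaged. Tensoring with the regular representation takes the place of averaging.

\begin{lem}\label{exc}
If an extension of $G$-algebras $A\to B\to C$ has an $\ell$-linear section, then $\kk^G(\ell,A)\to\kk^G(\ell,B)\to\kk^G(\ell,C)$ is exact.
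\end{lem}

\begin{proof}
Let $\sigma$ be the section. Then $e_{s,t}\otimes c\mapsto e_{s,t}\otimes s\sigma(s^{-1}c)$ is an equivariant section of $M_GB\to M_GC$. Apply excision and the isomorphism $\st$.
\end{proof}

Let $D$ be a unital $G$-algebra. By an {\sf equivariant module} we mean a finitely generated projective right $D$-module $V$ with a compatible action of $G$. The group acts on $\en_D(V)$ by conjugation.

\begin{lem}\label{morita}
The corner inclusion $D\to\en_D(D\oplus V)$ is an equivalence.
\end{lem}

\begin{proof}
Put $V_0=\ell G\otimes D$ and $V_1=\ell G\otimes V$. After tensoring with $M_G$, the map becomes $\en_D(V_0)\to\en_D(V_0\oplus V_1)$. The equivariant module $V_1$ is induced from the underlying $D$-module of $V$. Hence $V_1\oplus V_2\simeq V_0^r$ equivariantly, for some $V_2$ and $r$. Consider the endomorphism algebras of
$$
V_0\subset V_0\oplus V_1\subset V_0\oplus V_1\oplus V_2\subset V_0\oplus V_1\oplus V_2\oplus V_1^r.
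$$
Since $V_2\oplus V_1^{r+1}\simeq(V_0\oplus V_1)^r$, both double composites are corner inclusions of the form $A\to M_{r+1}A$. They are equivalences, and hence so are all three maps.
\end{proof}

Let $\kappa_V\in\kk^G(\en_D(V),D)$ be the class of $\en_D(V)\to\en_D(D\oplus V)\leftarrow D$. Then $\kappa_D=\id$, $\kappa_{\ell G\otimes D}=\st_D$, and $\kappa_{V\oplus V'}$ restricts to $\kappa_V$. If a $G$-algebra $A$ acts on $V$ through an equivariant homomorphism $A\to\en_D(V)$, we call $V$ an {\sf equivariant $(A,D)$-bimodule}. Composing this homomorphism with $\kappa_V$ gives a class
$$
\langle V\rangle\in\kk^G(A,D).
$$
A unital homomorphism $A\to D$ is the class of the bimodule $D$. For $G=1$ and $A=\ell$ we recover the map $K_0(D)\to\kh_0(D)$.

\begin{prop}\label{bimod}
\begin{itemize}
\item[a)] If $V$ is an equivariant $(A,D)$-bimodule and $W$ is a unital equivariant $(D,D')$-bimodule, then $\langle W\rangle\circ\langle V\rangle=\langle V\otimes_DW\rangle$.
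\item[b)] If $0\to V'\to V\to V''\to0$ is an exact sequence of equivariant modules, then $\langle V\rangle=\langle V'\rangle+\langle V''\rangle$ in $\kk^G(\ell,D)$.
\end{itemize}
\end{prop}

\begin{proof}
a) Let $\theta_V:\en_D(V)\to\en_{D'}(V\otimes_DW)$ be the obvious map. It suffices to show that $\kappa_{V\otimes W}\circ\theta_V=\langle W\rangle\circ\kappa_V$. For $V=D$ this is the definition. The formula is compatible with restriction to corners. So it holds for $D\oplus V$ by Lemma \ref{morita}, and then for $V$.

b) For a direct sum this is the additivity of $\kk^G$ on orthogonal homomorphisms. In general, $V'[t]+tV[t]\subset V[t]$ is an equivariant $D[t]$-module, projective because the sequence splits over $D$. Its fibres at $t=1$ and $t=0$ are $V$ and $V'\oplus V''$. Apply a) and homotopy invariance.
\end{proof}

\section{Bott and Dirac elements}\label{sbott}

\subsection{An affine model of projective space}
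In this subsection the ground ring is $\Z$ and no group acts. For $k\ge1$, let $Z_k$ be the degree $0$ part of
$$
\Z[T_1,\dots,T_n,y_1,\dots,y_n]\Big/\Big(\sum_i T_i^ky_i-1\Big),\qquad \deg T_i=1,\quad\deg y_i=-k.
$$
The $T_i$ define a morphism $\spec Z_k\to\PP^{n-1}$, which over $\{T_i\neq0\}$ is a trivial bundle with fibre $\mathbb A^{n-1}$. Put $Z=Z_1$. For a vector bundle $\cF$ on $\PP^{n-1}$, let $\cF_Z$ be the module of sections of its pullback to $\spec Z$.

\begin{lem}\label{chi}
There is $\chi\in\kk(Z,\Z)$ with $\chi\circ\langle\cO_Z\rangle=\id$ and $\chi\circ\langle\cO(-i)_Z\rangle=0$ for $1\le i\le n-1$.
\end{lem}

\begin{proof}
The substitution $y_i\mapsto T_iy_i$ defines maps $Z_k\to Z_{k+1}$ over $\PP^{n-1}$. Let $Z_\infty$ be their colimit. The classes $\langle\cO(-i)_Z\rangle$, for $0\le i\le n-1$, followed by $Z\to Z_\infty$, define $\gamma\in\kk(\Z^n,Z_\infty)$. It suffices to prove that $\gamma$ is invertible.

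The rings $Z_k$ are regular, so their $K$-theory and $\kh$-theory agree. The maps $K_*(\Z)^n\to K_*(\PP^{n-1})\to K_*(Z_k)$ are isomorphisms, by the projective bundle theorem and the homotopy property \cite[\S8, Theorem 2.1 and \S7, Proposition 4.1]{Q}. As $\kh$ commutes with filtered colimits, the cone $X$ of $\gamma$ satisfies $\kk_*(\Z,X)=0$. We shall show that $Z_\infty$ lies in the triangulated subcategory $\mathcal B$ generated by $\Z$. Then $X\in\mathcal B$, so $\kk(X,X)=0$ and we are done.

For a nonempty subset $F\subset\{1,\dots,n\}$ put
$$
\Delta_F=\Z[t_i:i\in F]\Big/\Big(\sum_{i\in F}t_i-1\Big),\qquad t_F=\prod_{i\in F}t_i.
$$
Put $\Delta=\Delta_{\{1,\dots,n\}}$. Restriction to a face is the map $\Delta\to\Delta_F$ which kills $t_i$ for $i\notin F$. Inverting the $T_i$ and setting $t_i=T_i^ky_i$ embeds the rings $Z_k$ compatibly in $\Delta[T_1^{\pm1},\dots,T_n^{\pm1}]$. Their union is
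$$
Z_\infty=\bigoplus_{a\in\Z^n,\ \sum a_i=0}T^a\Big(\prod_{a_i<0}t_i\Big)\Delta .
$$
Let $\mathfrak a_r\subset Z_\infty$ be the ideal of elements which vanish on all faces with fewer than $r$ vertices. Then $\mathfrak a_1=Z_\infty$ and $\mathfrak a_{n+1}=0$. Let $U_F$ be the span of those $T^a$ with $\sum a_i=0$ and $a_i\ge0$ for $i\notin F$. An element of $\Delta_F$ which vanishes on all proper faces is divisible by $t_F$. So restriction gives an injective homomorphism
$$
\mathfrak a_r/\mathfrak a_{r+1}\to\prod_{|F|=r}U_F\otimes_\Z t_F\Delta_F .
$$
It is surjective, because $U_F\,t_F\Delta$ lies in $Z_\infty$ and vanishes on every face which does not contain $F$. These quotients are free abelian groups, so excision applies to the filtration.

The same filtration on the polynomial ring $\Delta_F$, which is equivalent to $\Z$, shows by induction on $|F|$ that $t_F\Delta_F\in\mathcal B$. The ring $U_F$ is obtained from $\Z$ by adjoining polynomial and Laurent variables. By the fundamental theorem of \cite{CT}, $A[T^{\pm1}]\simeq A\oplus\Sigma A$ in $\KK$. Hence all the quotients lie in $\mathcal B$, and so does $Z_\infty$.
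\end{proof}

\subsection{Compactifying the simplex}
We return to an arbitrary $\ell$. The ideal $I$ below plays the role of the functions on $\spec S$ which vanish at infinity.

\begin{prop}\label{bott}
There are commutative unital $G$-algebras $C\subset C'$, an invariant invertible ideal $\iota:I\hookrightarrow C$, elements $c_g\in C'$ for $g\in G$, and classes $\beta\in\kk^G(\ell,I)$ and $\delta\in\kk^G(C,\ell)$ such that:
\begin{itemize}
\item[a)] $C$ is a direct summand of the $\ell$-module $C'$;
\item[b)] $h(c_g)=c_{hg}$, $\sum_gc_g=1$ and $Ic_g\subset C$;
\item[c)] $\delta\circ\iota\circ\beta=\id_\ell$.
\end{itemize}
\end{prop}

\begin{proof}
For $n=1$ take $I=C=C'=\ell$. Let $n\ge2$. Put $\PP=\operatorname{Proj}\Z[X_g:g\in G]$ and let $H\subset\PP$ be the hyperplane $z=0$. Let $\sigma_1=z,\sigma_2,\dots,\sigma_n$ be the elementary symmetric polynomials in the $X_g$, and put $f_i=\sigma_i^{n!/i}$. The ring $\Z[X_g]$ is finite and free over $\Z[f_1,\dots,f_n]$, and $\Z[X_g]/(z)$ is finite and free over $\Z[f_2,\dots,f_n]$. Hence
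$$
\pi=(f_1:\dots:f_n):\PP\to\PP^{n-1}
$$
is finite and flat, and so is its restriction $H\to\{T_1=0\}$. It is equivariant for the trivial action on $\PP^{n-1}$.

The fibre product $\PP\times_{\PP^{n-1}}\spec Z$ is therefore an affine $G$-scheme $\spec C_0$. It is flat over $\PP$, and $C_0$ is a finitely generated projective $Z$-module. Let $I_0\subset C_0$ be the invertible ideal which defines the preimage of $H$. The complement of this preimage has coordinate ring $C_0'=\bigcup_kI_0^{-k}$, which contains the elements $c_g=X_g/z$.

The ring $C_0/I_0$ is projective over the degree $0$ part of
$$
\Z[T_2,\dots,T_n,y_1,\dots,y_n]\Big/\Big(\sum_{i\ge2}T_iy_i-1\Big).
$$
The latter is a free abelian group, with basis the monomials not divisible by $T_ny_n$. Each $I_0^k/I_0^{k+1}$, $k\in\Z$, is an invertible $C_0/I_0$-module, so it too is a free abelian group. Thus the inclusions $I_0\subset C_0\subset C_0'$ split over $\Z$. Tensor them with $\ell$ to obtain $I\subset C\subset C'$. Then a) and b) hold, and $C\to C/I$ has an $\ell$-linear section.

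Pulling back an equivariant vector bundle $\cE$ on $\PP$ gives an equivariant $C$-module $\cE_C$. Let $W=(\bigoplus_g\Z X_g)/\Z z$, a $G$-module which is free of rank $n-1$ over $\Z$. Put
$$
\cE^i=\Lambda^iW\otimes_\Z\cO_\PP(-i),\qquad \beta'=\sum_{i=0}^{n-1}(-1)^i\langle\cE^i_C\rangle\in\kk^G(\ell,C).
$$
The restrictions of the $\cE^i$ to $H$ form the Koszul complex of the equivariant surjection $W\otimes_\Z\cO_H(-1)\to\cO_H$, which is exact. By Proposition \ref{bimod}, $\beta'$ maps to $0$ in $\kk^G(\ell,C/I)$. By Lemma \ref{exc}, $\beta'=\iota\circ\beta$ for some $\beta\in\kk^G(\ell,I)$.

Let $\chi_\ell\in\kk^G(Z\ell,\ell)$ be obtained from $\chi$ by extending scalars to $\ell$ and applying $\tau$. Regard $C$ as an equivariant $(C,Z\ell)$-bimodule and define
$$
\delta=\chi_\ell\circ\langle C\rangle .
$$
To compute with $\delta$, note that $K'_0(\Z G)$ is the Grothendieck group of the finitely generated $\Z$-free $G$-modules $V$, by the resolution theorem. So $V\mapsto\langle V\otimes_\Z\ell\rangle$ defines a map $K_0'(\Z G)\to\kk^G(\ell,\ell)$. For an equivariant vector bundle $\cF$ on $\PP$ or on $\PP^{n-1}$, let $e(\cF)$ be the image of $\sum_j(-1)^j[H^j(\cF)]$ under this map. On $\PP^{n-1}$ we claim that
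$$
\chi_\ell\circ\langle\cF_Z\otimes_\Z\ell\rangle=e(\cF).
$$
Both sides are additive in $\cF$. By the equivariant projective bundle theorem \cite[Theorem 3.1]{T}, the Grothendieck group of equivariant bundles is generated by the $V\otimes_\Z\cO(-i)$ with $0\le i\le n-1$. For these, both sides are $\langle V\otimes_\Z\ell\rangle$ if $i=0$ and are zero otherwise, by Proposition \ref{bimod} and Lemma \ref{chi}. This proves the claim.

As $\pi$ is affine, the $Z\ell$-module underlying $\cE_C$ is $(\pi_*\cE)_Z\otimes_\Z\ell$. Therefore $\delta\circ\langle\cE_C\rangle=e(\pi_*\cE)=e(\cE)$. The bundles $\cE^i$ with $1\le i\le n-1$ have no cohomology. So $\delta\circ\beta'=e(\cO_\PP)=\id_\ell$.
\end{proof}

We fix these data for the rest of the paper.

\section{Algebraic Green-Julg theorem}\label{sgj}

\subsection{The filtered crossed product}
For a filtered algebra $E$ with an action of $G$, and for a $G$-algebra $B$, define filtered algebras
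$$
\cR(E)=(P\otimes_{\ell[z]}E)\rtimes G,\qquad R(B)=\cR(B[z])=(P\otimes B)\rtimes G .
$$
A filtered algebra with no specified action carries the trivial one. The functor $R$ descends to $\KK^G\to\KF$, and $(D,E)\mapsto\cR(D\otimes E)$ descends to $\KK^G\times\KF\to\KF$.

An equivariant homomorphism of filtered algebras $f:E\to P\otimes D$ extends $P$-linearly to $P\otimes_{\ell[z]}E$. We write
$$
f^\flat:\cR(E)\to R(D)
$$
for the crossed product of this extension. This applies to the homomorphism $r=r_{P\otimes B}:R(B)\to P\otimes M_GB$ of \eqref{reg}.

For a filtered algebra $E$ put $\fz E=z\ell[z]\otimes_{\ell[z]}E$. Let $\zeta_E:\fz E\to E$ be the multiplication map. The element $b=\sum_hX_1\rtimes h$ of $P\rtimes G$ satisfies $b^2=zb$. So there is a natural homomorphism
$$
\eta_E:\fz E\to\cR(E),\qquad z\otimes y\mapsto\sum_{h\in G}(X_1\otimes y)\rtimes h .
$$

\begin{lem}\label{tri}
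For every $G$-algebra $B$ we have $R(\st_B)\circ r^\flat\circ\eta_{R(B)}=\zeta_{R(B)}$ in $\KF$.
\end{lem}

\begin{proof}
Let $\tilde B$ be the unitalization of $B$. As $P$ is free over $\ell[z]$, we may identify $\fz R(B)$ with $zR(B)$ and work inside $(P[z^{-1}]\otimes\tilde B)\rtimes G$. Let $y=b\rtimes g$ with $b\in zP\otimes B$. By \eqref{reg} and \eqref{theta},
$$
\Theta\, r^\flat\,\eta_{R(B)}(y)=\sum_{s,h}e_{s,h^{-1}sg}\otimes\big(z^{-1}X_1s(b)\rtimes h\big)=\sum_{s,s'}e_{s,s'}\otimes v_s\,y\,w_{s'},
$$
where $v_s=z^{-1}X_1\rtimes s$ and $w_s=1\rtimes s^{-1}$. Since $\sum_sw_sv_s=z^{-1}\sum_sX_{s^{-1}}=1$, Lemma \ref{rot} applies to the inclusion $zR(B)\subset R(B)$.
\end{proof}

\subsection{A functor in the other direction}
A polynomial of degree $i$ has a pole of order at most $i$ at infinity, so we pair it with $I^i$. Let $\cI=\bigoplus_{i\geq0}I^iz^i\subset C[z]$. For a filtered algebra $E$, the sum $\bigoplus_iI^i\otimes E_i$ is a graded $\cI$-algebra, with $az^j\cdot(a'\otimes y)=aa'\otimes z^jy$. Put
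$$
\cM(E)=C[z]\otimes_{\cI}\Big(\bigoplus_{i\ge0}I^i\otimes E_i\Big),\qquad\cL(E)=\overline{\cM(E)} .
$$
The group $G$ acts on both through $C$. On underlying modules these constructions are additive, so they preserve weakly split extensions. They also commute with tensor products with rings. Hence we obtain functors $\cL:\KF\to\KK^G$ and $\cR\cM:\KF\to\KF$.

There are natural equivariant homomorphisms of filtered algebras
$$
p_E:\cM(E)\to C\otimes E,\qquad q_E:\cM(E)\to\cL(E)[z].
$$
The first comes from the inclusions $I^i\subset C$, and the second is the unit of the adjunction \eqref{bar}. Since $I$ is invertible, $\bigoplus_{i\ge1}I^iz^i=\cI\otimes_CIz$. So for $E=zA[z]$ we have
\begin{equation}\label{special}
\cM(E)=I\otimes E,\quad\cL(E)=I\otimes A,\quad p_E=\iota\otimes E,\quad q_E=I\otimes\zeta_{A[z]} .
\end{equation}

Now consider the homomorphism
\begin{equation}\label{phi}
\phi:P\to(P\otimes C')[t],\qquad X_g\mapsto tX_g+(1-t)zc_g .
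\end{equation}
By Proposition \ref{bott} b), it is equivariant, it fixes $z$, and $I^i\phi(P_i)\subset(P_i\otimes C)[t]$. So $a\otimes f\mapsto a\phi(f)$ defines a homomorphism $\cM(P)\to(P\otimes C)[t]$, equivariant for the diagonal actions. Tensor it with $M_GB$ and compose with $\cM(r)$. As the image of $r$ consists of invariant elements, we get an equivariant homotopy, natural in $B$,
$$
h:\cM(R(B))\to(P\otimes C\otimes M_GB)[t].
$$
Its value at $t=1$ is $(C\otimes r)\circ p_{R(B)}$. Its value at $t=0$ lands in $(C\otimes M_GB)[z]$. That value therefore equals $m_B[z]\circ q_{R(B)}$ for a unique natural homomorphism of $G$-algebras
$$
m_B:\cL(R(B))\to C\otimes M_GB .
$$
The homotopy $h^\flat$ gives the following identity in $\KF$:
\begin{equation}\label{htp}
R(m_B)\circ\cR(q_{R(B)})=(C\otimes r)^\flat\circ\cR(p_{R(B)}).
\end{equation}

\subsection{Green-Julg Theorem over an arbitrary ring}

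\begin{thm}\label{main}
Let $G$ be a finite group and let $\ell$ be a commutative ring with unit. For every algebra $A$ and every $G$-algebra $B$, the natural map
$$
\psi:\kk^G(A^\tau,B)\to\kf\big(zA[z],(P\otimes B)\rtimes G\big),\qquad\psi(\xi)=R(\xi)\circ\eta_{A[z]},
$$
is an isomorphism.
\end{thm}

\begin{proof}
Put $E=zA[z]$ and $E'=R(B)$. For $x\in\kf(E,E')$ define, using \eqref{special},
$$
\lambda(x)=(\delta\otimes\st_B)\circ m_B\circ\cL(x)\circ(\beta\otimes A)\in\kk^G(A^\tau,B).
$$
We show that $\lambda$ is inverse to $\psi$.

Let $\xi\in\kk^G(A^\tau,B)$. Since $(\delta\otimes\st_B)\circ m_B$ is natural in $B$,
$$
\lambda\psi(\xi)=\xi\circ(\delta\otimes\st_{A^\tau})\circ m_{A^\tau}\circ\cL(\eta_{A[z]})\circ(\beta\otimes A).
$$
We have $r(\sum_hX_1\rtimes h)=\sum_{s,s'}e_{s,s'}\otimes X_s$. So $m_{A^\tau}\circ\cL(\eta_{A[z]})$ is the tensor product of $A$ with the homomorphism
$$
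I\to M_GC,\qquad a\mapsto\sum_{s,s'}e_{s,s'}\otimes c_sa .
$$
By Lemma \ref{rot} with $v_s=c_s$ and $w_s=1$, this homomorphism equals $\st_C^{-1}\circ\iota$ in $\KK^G$. Hence $\lambda\psi(\xi)=\xi\circ(\delta\iota\beta\otimes A)=\xi$.

Now let $x\in\kf(E,E')$. Note that $E=\fz(A[z])$ and $\zeta_E=\fz(\zeta_{A[z]})$. Thus $\eta_{A[z]}\circ\zeta_E=\cR(\zeta_{A[z]})\circ\eta_E$. Writing $d=R(\delta\otimes\st_B)$, we compute
\begin{align*}
\psi\lambda(x)\,\zeta_E
&=d\;R(m_B)\;R\cL(x)\;R(\beta\otimes A)\;\cR(\zeta_{A[z]})\;\eta_E\\
&=d\;R(m_B)\;R\cL(x)\;\cR(q_E)\;\cR(\beta\otimes E)\;\eta_E\\
&=d\;R(m_B)\;\cR(q_{E'})\;\cR\cM(x)\;\cR(\beta\otimes E)\;\eta_E\\
&=d\;(C\otimes r)^\flat\;\cR(p_{E'})\;\cR\cM(x)\;\cR(\beta\otimes E)\;\eta_E\\
&=d\;(C\otimes r)^\flat\;\cR(\iota\beta\otimes x)\;\eta_E\\
&=R(\st_B)\;r^\flat\;\cR(\delta\iota\beta\otimes x)\;\eta_E .
\end{align*}
The second line uses \eqref{special} and bifunctoriality. The third is the naturality of $q$, and the fourth is \eqref{htp}. The fifth uses the naturality of $p$ and \eqref{special}. The sixth holds because $(D\otimes r)^\flat:\cR(D\otimes E')\to R(D\otimes M_GB)$ is natural in the $G$-algebra $D$.

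Since $\delta\iota\beta=\id_\ell$, the naturality of $\eta$ and $\zeta$ and Lemma \ref{tri} give
$$
\psi\lambda(x)\,\zeta_E=R(\st_B)\,r^\flat\,\eta_{E'}\,\fz(x)=\zeta_{E'}\,\fz(x)=x\,\zeta_E .
$$
Finally, $\zeta_E$ is the inclusion $z^2A[z]\subset zA[z]$, which is an equivalence by Lemma \ref{nil}. So $\psi\lambda(x)=x$.
\end{proof}

\begin{rem}
Suppose $1/n\in\ell$. Then $X_g\mapsto tX_g+(1-t)z/n$ contracts $P$ equivariantly onto $\ell[z]$. So $R(B)$ is homotopy equivalent to $(B\rtimes G)[z]$. By \eqref{bar}, the target of $\psi$ becomes $\kk(A,B\rtimes G)$, and $\psi$ becomes the isomorphism of \cite[Theorem 5.2.1]{E}.
\end{rem}

Write $x_g$ for the image of $X_g$ in $S$. Let $u\in\kh_0(S\rtimes G)$ be the class of the idempotent $\sum_hx_1\rtimes h$.

\begin{cor}\label{ckh}
For every $G$-algebra $B$, the map $\xi\mapsto((S\otimes\xi)\rtimes G)_*(u)$ is an isomorphism
$$
\kk^G_*(\ell,B)\simeq\kh_*((S\otimes B)\rtimes G).
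$$
More generally, if $G$ is a finite subgroup of a countable group $\Gamma$ and $B$ is a $\Gamma$-algebra, then $\kk^\Gamma_*(\ell^{(\Gamma/G)},B)\simeq\kh_*((S\otimes B)\rtimes G)$.
\end{cor}

\begin{proof}
In degree $0$, combine Theorem \ref{main} and Proposition \ref{filkh}. For the other degrees, replace $B$ by $\Omega^iB$ or $\Sigma^iB$. The last assertion follows because induction is left adjoint to restriction \cite[Theorem 6.14]{E}.
\end{proof}

\begin{cor}\label{creg}
If $B$ is a unital regular noetherian $G$-algebra, then
$$
\kk^G_i(\ell,B)\simeq K_i'(B\rtimes G)\quad(i\ge0),\qquad\kk_i^G(\ell,B)=0\quad(i<0).
$$
\end{cor}

\begin{proof}
Put $D=(S\otimes B)\rtimes G$. It is noetherian, and the polynomial ring $S\otimes B$ is regular. If a surjection of $D$-modules has an $S\otimes B$-linear section $\sigma$, then $y\mapsto\sum_gx_g\,g\sigma(g^{-1}y)$ is a $D$-linear section. So a $D$-module which is projective over $S\otimes B$ is projective. Hence $D$ is regular, and $\kh_*(D)=K_*(D)=K'_*(D)$.

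Filter $D$ by polynomial degree. The associated graded ring $((P/zP)\otimes B)\rtimes G$ is noetherian and free over its degree $0$ part $B\rtimes G$. The Koszul complex shows that $B\rtimes G$ has finite Tor-dimension over it. Under these hypotheses, Quillen's theorem on filtered rings \cite[\S6, Theorem 7]{Q} gives $K'_*(B\rtimes G)\simeq K'_*(D)$.
\end{proof}

\begin{ex}\label{exz}
If $\ell$ is a field of any characteristic, $\kk^G(\ell,\ell)$ is the Grothendieck group of all finite dimensional representations of $G$.

Now let $\ell=\Z$ and $G=\Z/2$. The localization sequence
$$
K'_1(\Z G)\to K_1(\Z[1/2])^2\to K_0'(\F_2G)=\Z
$$
shows that $\kk_1^G(\Z,\Z)$ has an element of infinite order. On the other hand $\kh_1(\Z G)$ is finite, by the Mayer-Vietoris sequence of $\Z G=\Z\times_{\F_2}\Z$. So over $\Z$ the formulas \eqref{old} fail even rationally.
\end{ex}

\section{Nonexistence of a right adjoint}\label{sno}

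Consider the following additive functor on $\KK^G$:
$$
F(B)=\operatorname{coker}\big(\kh_0(B\rtimes G)\to\kh_0((S\otimes B)\rtimes G)\big).
$$
An element of $F(B)$ is represented by an idempotent of some finite degree in the $x_g$. We shall see that a right adjoint of $\tau$ would give a uniform bound on these degrees, and that such a bound forces $u=0$ in $F(\ell)$.

\begin{lem}\label{rank}
Let $\ell\to k$ be a unital homomorphism to a field of characteristic $p>0$, and let $p^a$ be the largest power of $p$ dividing $n$. Then the map $\kh_0(\ell G)\to\kh_0(M_nk)=\Z$ induced by $r_\ell$ takes values in $p^a\Z$. If $n$ is not invertible in $\ell$, then $u\neq0$ in $F(\ell)$.
\end{lem}

\begin{proof}
The map factors through $\kh_0(kG)$, which equals $K_0(kG)$ by nilinvariance. It sends a projective $kG$-module to its dimension. This dimension is divisible by $p^a$, because the module is free over a Sylow $p$-subgroup.

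If $n$ is not invertible, choose $k$ with $p\mid n$ and extend $\ell\to k$ to $S$. Then $r_S$ extends the map above to $\kh_0(S\rtimes G)$. It sends $u$ to the rank of the image of the idempotent $\sum_{s,s'}e_{s,s'}\otimes x_s$, which is $1$.
\end{proof}

\begin{lem}\label{degree}
Let $U$ be a $G$-algebra and let $x\in F(U)$. There is $d\geq1$ such that, for every $G$-algebra $D$ and every equivariant homomorphism $h:U\to D\otimes I^d$, the image of $x$ in $F(D\otimes C)$ is zero.
\end{lem}

\begin{proof}
By \eqref{khcol}, after replacing $U$ and $D$ by $(\Sigma\Omega)^mU$ and $(\Sigma\Omega)^mD$, we may assume that $x$ is represented by $[e]-[e_0]$. Here $e$ is an idempotent matrix over the unitalization of $(S\otimes U)\rtimes G$, and $e_0$ is its scalar part. Let $d\ge1$ bound the degrees in the $x_g$ of the entries of $e$.

As in \eqref{phi}, $x_g\mapsto tx_g+(1-t)c_g$ defines an equivariant $C'$-algebra homomorphism $S\otimes C'\to(S\otimes C')[t]$. Applying it to $h(e)$ gives an idempotent $e(t)$ with scalar part $e_0$. Since $Ic_g\subset C$, the entries of $e(t)-e_0$ lie in $((S\otimes D\otimes C)\rtimes G)[t]$. By Proposition \ref{bott} a), this is a subalgebra of $((S\otimes D\otimes C')\rtimes G)[t]$. Now $e(1)$ is the image of $e$, while $e(0)-e_0$ has entries in $(D\otimes C)\rtimes G$. The lemma follows by homotopy invariance.
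\end{proof}

The point of the next lemma is that $U$ and $\upsilon$ do not depend on $a$.

\begin{lem}\label{uniform}
Let $\varepsilon\in\kk^G(A^\tau,B)$. There are a $G$-algebra $U$ and a class $\upsilon\in\kk^G(\ell,U)$ with the following property. For each $a\in\kk(\ell,A)$ there are a $G$-algebra $D$, an isomorphism $\theta\in\kk^G(\ell,D)$ and an equivariant homomorphism $h:U\to D\otimes B$ such that
$$
h\circ\upsilon=(\theta\otimes B)\circ\varepsilon\circ\tau(a).
$$
\end{lem}

\begin{proof}
We omit $\tau$ from the notation. Choose a representative $f:J^k(M_GA)\to NM_GB$ of $\varepsilon$. For any algebra $A'$ put
$$
J'(A')=J^k(M_GA'),\qquad\nu_{A'}=\Omega^k(\st_{A'})\circ\rho^k_{M_GA'}:J'(A')\to\Omega^kA' .
$$
The $\nu_{A'}$ are natural isomorphisms in $\KK^G$. Put $D_0=NM_G\ell$. By \eqref{rep} there is an isomorphism $\theta_0\in\kk^G(\Omega^k\ell,D_0)$ with
$$
f=(\theta_0\otimes B)\circ\Omega^k(\varepsilon)\circ\nu_A .
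$$
For a ring $L$, the natural homomorphism $T(LA')\to LT(A')$ restricts to a homomorphism $J(LA')\to LJ(A')$, whose composite with $L\rho_{A'}$ is $\rho_{LA'}$. Iterating, we get an equivariant homomorphism $\gamma:J'(LA)\to LJ'(A)$ with $L\nu_A\circ\gamma=\nu_{LA}$.

Following Cuntz \cite{Cu}, let $Q$ be the kernel of the fold map $\ell*\ell\to\ell$, where $\ell*\ell$ is the universal algebra on two idempotents. Let $a_0\in\kk(\ell,Q)$ be the difference of their classes. By \eqref{khcol}, any $a\in\kk(\ell,A)$ is given by two idempotent matrices over the unitalization of some $(\Sigma\Omega)^mA$ which have the same scalar part. So there are a ring $L=M_r(\Sigma\Omega)^m$, an isomorphism $\omega_L\in\kk(\ell,L\ell)$ and a homomorphism $g:Q\to LA$ with $g\circ a_0=(\omega_L\otimes A)\circ a$.

The homomorphism $h_0=Lf\circ\gamma\circ J'(g):J'(Q)\to LD_0\otimes B$ satisfies
\begin{align*}
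h_0\circ\nu_Q^{-1}\circ\Omega^k(a_0)&=(L\theta_0\otimes B)\circ L\Omega^k(\varepsilon)\circ\Omega^k(g\circ a_0)\\
&=(\omega_L\otimes\theta_0\otimes B)\circ\Omega^k(\varepsilon\circ a).
\end{align*}
Apply $\Sigma^k$ and compose with the isomorphism $\omega^k:\ell\to\Sigma^k\Omega^k\ell$. This proves the lemma with
$$
U=\Sigma^kJ'(Q),\quad\upsilon=\Sigma^k(\nu_Q^{-1}\circ\Omega^k(a_0))\circ\omega^k,\quad D=\Sigma^kLD_0,\quad h=\Sigma^kh_0.\qedhere
$$
\end{proof}

\begin{thm}\label{noadj}
Let $G$ be a finite group of order $n$. The following are equivalent.
\begin{itemize}
\item[a)] $n$ is invertible in $\ell$.
\item[b)] $\rtimes G:\KK^G\to\KK$ is right adjoint to $\tau$.
\item[c)] $\tau:\KK\to\KK^G$ has a right adjoint.
\item[d)] The functors $\kk^G(\ell,-)$ and $\kh_0(-\rtimes G)$ on $G$-algebras are isomorphic.
\end{itemize}
\end{thm}

\begin{proof}
That a) implies b) is \cite[Theorem 5.2.1]{E}, and b) clearly implies c) and d). By Lemma \ref{rank}, it remains to deduce from each of c) and d) that $u=0$ in $F(\ell)$.

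Assume d). The inclusion $S\to S\otimes S$ of the first factor is an equivariant homotopy equivalence. Indeed, multiplication is a left inverse, and $1\otimes x_g\mapsto t(1\otimes x_g)+(1-t)(x_g\otimes1)$ is the required homotopy. By Corollary \ref{ckh}, $\kk^G(\ell,\ell)\to\kk^G(\ell,S)$ is bijective. So $\kh_0(\ell G)\to\kh_0(S\rtimes G)$ is bijective, and $F(\ell)=0$.

Assume c). Let $B=\bigoplus_{d\ge1}I^d$ be the direct sum of the algebras $I^d$, with componentwise product. Let $\varepsilon\in\kk^G(A^\tau,B)$ be the counit of the adjunction at $B$. Then every element of $\kk^G(\ell,B)$ has the form $\varepsilon\circ\tau(a)$. Take $U$ and $\upsilon$ from Lemma \ref{uniform}, and then take $d$ from Lemma \ref{degree} for $x=\upsilon_*(u)$.

By Lemma \ref{nil} the inclusion $I^d\subset I$ is an equivalence, so $\beta$ lifts to $\beta_d\in\kk^G(\ell,I^d)$. Choose $a$ such that $\varepsilon\circ\tau(a)$ is the image of $\beta_d$ in $\kk^G(\ell,B)$, and let $D$, $\theta$, $h$ be as in Lemma \ref{uniform}. Let $h'$ be the composite homomorphism
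$$
U\xrightarrow{h}D\otimes B\to D\otimes I^d\to D\otimes C .
$$
By the choice of $d$, we have $(h'\circ\upsilon)_*(u)=0$ in $F(D\otimes C)$. But $h'\circ\upsilon=(\theta\otimes C)\circ\iota\circ\beta$ has the left inverse $\delta\circ(\theta\otimes C)^{-1}$. Hence $u=0$ in $F(\ell)$.
\end{proof}

\section{Ground rings of characteristic $p$}\label{sp}

Put $\epsilon_B=\st_B\circ r_B$. Over any ground ring there is a natural map
$$
\mu:\kk(A,B\rtimes G)\to\kk^G(A^\tau,B),\qquad\mu(x)=\epsilon_B\circ\tau(x),
$$
which gives \eqref{old} when $1/n\in\ell$. By Example \ref{exz} it need not be a rational isomorphism. In characteristic $p$, however, its defect is bounded.

\begin{thm}\label{charp}
Let $\ell\neq0$ be an $\F_p$-algebra and let $p^a$ be the largest power of $p$ dividing $n$. For all $A$ and $B$, the kernel and cokernel of $\mu$ are killed by $p^a$. For $A=B=\ell$, the class of $\id_\ell$ in the cokernel has order exactly $p^a$.
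\end{thm}

\begin{proof}
The map \eqref{reg} identifies $\F_pG$ with the algebra of equivariant endomorphisms of the regular representation. So each finitely generated projective $\F_pG$-module $V$ is the image of $r(e)$ for an idempotent matrix $e$ over $\F_pG$, and $\mu[e]=\langle\ell\otimes_{\F_p}V\rangle$. The cokernel of the Cartan map $K_0(\F_pG)\to K_0'(\F_pG)$ is killed by $p^a$ \cite[\S16.1, Theorem 35]{S}. By Proposition \ref{bimod} b), there is therefore $y\in\kk(\ell,\ell G)$ with $\mu(y)=p^a\id_\ell$. Define
$$
\psi_y:\kk^G(A^\tau,B)\to\kk(A,B\rtimes G),\qquad\psi_y(\xi)=(\xi\rtimes G)\circ(y\otimes A).
$$
By naturality,
$$
\mu\psi_y(\xi)=\xi\circ(\mu(y)\otimes A)=p^a\xi,\qquad\psi_y\mu(x)=(\epsilon_B\rtimes G)\circ(y\otimes(B\rtimes G))\circ x .
$$
Identify both $(B\rtimes G)^\tau\rtimes G$ and $((\ell G)^\tau\otimes B)\rtimes G$ with $\ell G\otimes(B\rtimes G)$. By \eqref{theta}, the morphisms $\epsilon_B\rtimes G$ and $(\epsilon_\ell\otimes B)\rtimes G$ are represented by the homomorphisms to $M_n(B\rtimes G)$ which send $h\otimes(b\rtimes g)$ respectively to
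$$
\sum_se_{s,h^{-1}sg}\otimes(s(b)\rtimes h)\qquad\text{and}\qquad\sum_se_{s,g^{-1}sh}\otimes(b\rtimes g).
$$
These are conjugate by the invertible multiplier $\sum_se_{s^{-1},s}\otimes(1\rtimes s^{-1})$. So they agree in $\KK$ by \cite[Proposition 5.1.2]{CT}. Therefore
$$
\psi_y\mu(x)=((\mu(y)\otimes B)\rtimes G)\circ x=p^ax .
$$
This proves the first assertion.

Finally, suppose $m\id_\ell=\mu(y')$ with $m\in\Z$ and $y'\in\kh_0(\ell G)$. Forgetting the action gives $m=(r_\ell)_*(y')$ in $\kh_0(\ell)$. By Lemma \ref{rank}, applied to a residue field of $\ell$, $p^a$ divides $m$.
\end{proof}

\end{document}
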